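\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cross}{\operatorname{cr}}

\title{Shortest Path Separators in Unit Disk Graphs via Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harb, Huang and Zheng [ESA '24] proved that a unit disk graph has a $2/3$-balanced separator formed by the $1$-neighborhood of two shortest paths and two further vertices. We give a short proof by a parity count in the style of Sperner's lemma. The paths are allowed to cross, and the proof needs no Delaunay triangulation, no perturbation and no earlier separator theorem. It also shows that the two further vertices are unnecessary, that the paths can be taken from any prescribed shortest path tree, and that the theorem holds for all string graphs.
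\end{abstract}

\section{Introduction}

A \emph{unit disk graph} records which pairs intersect in a finite family of disks of diameter $1$ in the plane. Allowing arbitrary curves in place of the disks gives the much larger class of \emph{string graphs}. Both classes contain all cliques, but their distances behave in many ways like those of planar graphs. This paper concerns one such similarity, the existence of separators built from shortest paths.

\paragraph{Separator theorems.}
A set of vertices in an $n$-vertex graph is a \emph{balanced separator} if deleting it leaves no component with more than $2n/3$ vertices. Planar graphs have balanced separators of size $O(\sqrt n)$, by the theorem of Lipton and Tarjan~\cite{LT79}. String graphs with $m$ edges have balanced separators of size $O(\sqrt m)$; see Lee~\cite{Lee17} and the corrected proof by Davies, Rz\k{a}\.zewski, Spalding-Jamieson and Walczak~\cite{DRSW26}.

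\paragraph{Shortest path separators.}
A lemma of Lipton and Tarjan shows that a planar graph also has a balanced separator consisting of two shortest paths. This is the basis of Thorup's distance oracles~\cite{Thorup04}. For unit disk graphs, large cliques show that some neighbors of the paths must be deleted as well. Yan, Xiang and Dragan~\cite{YXD12} proved that deleting everything within three hops of two shortest paths suffices, and asked whether one hop would do. Harb, Huang and Zheng~\cite{HHZ24} achieved one hop, with a separator that also includes the neighborhoods of two additional vertices. Theirs is the only earlier proof of this theorem that we know. More recently, Davies~\cite{Davies25} and Chang, Conroy, Tan and Zheng~\cite{CCTZ25} showed that string graph metrics can be approximated by planar metrics. These approximations lose constant factors, so they do not directly give a one-hop statement.

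\paragraph{Our results.}
We give a simpler proof of the theorem of Harb, Huang and Zheng, in the following stronger form. Here $N[X]$, the \emph{$1$-neighborhood} of $X$, consists of the vertices of $X$ and their neighbors.

\begin{theorem}\label{thm:main}
Let $G$ be a connected unit disk graph with nonnegative vertex weights of total $W$. Fix a vertex $s$, and for every vertex $u$ fix any path $\Pi[u]$ from $s$ to $u$. Then there are vertices $u,v$ such that every component of $G-N[\,\Pi[u]\cup\Pi[v]\,]$ has weight at most $2W/3$.
\end{theorem}

With unit weights and the paths of a breadth-first search tree, this gives a balanced separator that is the $1$-neighborhood of two shortest paths. For a disconnected graph, apply the theorem to the heaviest component; every other component has weight at most $W/2$.

\paragraph{Letting the paths cross.}
The lemma of Lipton and Tarjan finds a balanced fundamental cycle of a spanning tree in a plane triangulation. It cannot be applied directly, because the shortest path trees of a unit disk graph may all have crossings. Most of~\cite{HHZ24} is devoted to removing these crossings. There the paths are rerouted along Delaunay edges, the pieces are shown not to cross, and they are spliced together level by level. The result is then perturbed into a plane tree and triangulated again.

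We leave the crossings in place. A closed curve that crosses itself still has an inside and an outside, given by the even--odd rule, and a separator needs no more than that. The proof has two steps.
\begin{enumerate}
\item We represent the vertices of $G$ by connected subgraphs of a plane triangulation (Section~\ref{sec:regions}).
\item We show that the conclusion of Lipton and Tarjan holds for \emph{every} system of paths to a root, whether or not they form a tree (Section~\ref{sec:parity}).
\end{enumerate}

The first step is standard for string graphs~\cite{Lee17}. So is the observation that the $1$-neighborhood of a set of regions covering a closed curve separates its two sides; see, e.g.,~\cite{CCTZ25}. Our contribution is the second step, which is assembled from familiar ideas. Joining a triangulation to a base point and counting modulo $2$ follows Gromov's proof of the topological overlap theorem~\cite{Gromov10,Yehudayoff17}. The fact that three heavy sides meet is the idea behind tangles~\cite{RS91}, and the final double count is the one in Sperner's lemma. Crossing parities of cycles in intersection graphs were used for a different separation problem by Alt, Cabello, Giannopoulos and Knauer~\cite{ACGK11}.

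\section{Preliminaries}

The proof relies on three textbook facts, (F1)--(F3) below.

\paragraph{Crossing parity.}
A \emph{chain} is a polygonal curve. It may cross or retrace itself, and it may be a single point. Given finitely many chains and a point $x$ on none of them, a ray from $x$ is \emph{generic} if it avoids the endpoints of all their segments. This excludes only finitely many rays. For a generic ray $\rho$, let $\cross_\rho(\gamma)$ be the number of segments of the chain $\gamma$ that $\rho$ meets, counted with multiplicity.

A point $x$ not on a closed chain $C$ is \emph{inside} $C$ if $\cross_\rho(C)$ is odd, and \emph{outside} $C$ if it is even. These are the two \emph{sides} of $C$; points of $C$ belong to neither. The parity in question is that of the winding number of $C$ around $x$ (see, e.g.,~\cite{HA01}), and it has the usual properties.
\begin{itemize}
\item[(F1)] The side of $x$ does not depend on the ray, and a connected set disjoint from $C$ lies entirely on one side.
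\item[(F2)] If $C$ is simple, its inside and outside are the bounded and the unbounded component of $\R^2\setminus C$, respectively.
\end{itemize}

\paragraph{Triangulations.}
Plane graphs are simple, and their edges are drawn as polygonal arcs. A \emph{triangulation} is a plane graph in which the boundary $\partial f$ of every face $f$, including the outer face, is a cycle of three edges. Each of its edges lies on exactly two faces.
\begin{itemize}
\item[(F3)] A plane graph with at least three vertices can be extended to a triangulation by adding edges~\cite[Section~4.2]{Diestel}.
\end{itemize}

\paragraph{Unit disk graphs.}
We identify each disk with its center. Thus $G=(V,E)$ has a finite vertex set $V\subset\R^2$, and distinct $u,v\in V$ are adjacent exactly when $|u-v|\le 1$. The points need not be in general position.

\section{Unit disk graphs as regions in a triangulation}\label{sec:regions}

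The following lemma is the only place where the proof uses the disks.

\begin{lemma}\label{lem:regions}
Let $G=(V,E)$ be a unit disk graph with at least three vertices. There are a triangulation $H$ and nonempty connected subgraphs $R_v\subseteq H$ for $v\in V$, called regions, such that every vertex of $H$ lies in some region, and for $u\ne v$ the regions $R_u$ and $R_v$ share a vertex if and only if $uv\in E$.
\end{lemma}

\begin{proof}
Draw the edges of $G$ as straight segments and cut each at its midpoint. Let $R_v$ be the star formed by $v$ and the closed half-edges at $v$. If $uv\in E$, then $R_u$ and $R_v$ share the midpoint of $uv$. Conversely, a common point of $R_u$ and $R_v$ is within distance $1/2$ of both $u$ and $v$, so $uv\in E$.

View the union of the stars as a plane graph. Its vertices are the points of $V$, the midpoints, and the points where two non-parallel half-edges meet. Its edges are the pieces into which these vertices cut the half-edges, with coinciding pieces identified. Each star is a connected subgraph, and each vertex lies in a star. Extend this graph to a triangulation $H$ by (F3).
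\end{proof}

\section{Balanced separators in arbitrary path systems}\label{sec:parity}

Let $H$ be a triangulation and $o$ a point of the plane. A \emph{path system} rooted at $o$ assigns to every vertex $p$ of $H$ a chain $\gamma_p$ from $o$ to $p$, with no restriction on how these chains meet. For an edge $pq$ of $H$, let $C_{pq}$ be the closed chain that follows $\gamma_p$, then the edge $pq$, and then $\gamma_q$ in reverse. Its two sides do not depend on the order of $p$ and $q$.

\begin{lemma}[Parity Lemma]\label{lem:parity}
Let $H$ be a triangulation with nonnegative vertex weights of total $W$. For every path system there is an edge $pq$ of $H$ such that each side of $C_{pq}$ contains weight at most $2W/3$.
\end{lemma}

\begin{proof}
Suppose not. Then for every edge $e$, exactly one side of $C_e$ contains weight more than $2W/3$. Call this side \emph{heavy}, and \emph{mark} $e$ if the heavy side is the inside.

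Consider a face $f$ with vertices $p,q,r$. The heavy sides of $C_{pq}$, $C_{qr}$ and $C_{rp}$ each miss weight less than $W/3$, so some vertex $x$ of $H$ lies in all three. In particular, $x$ is on none of these three chains, and hence not on $\partial f$. Together the three chains traverse each edge of $f$ once and each of $\gamma_p,\gamma_q,\gamma_r$ twice. For a generic ray $\rho$ from $x$, we therefore have
\[
  \cross_\rho(C_{pq})+\cross_\rho(C_{qr})+\cross_\rho(C_{rp})
  \;\equiv\; \cross_\rho(\partial f) \pmod 2 .
\]
By the choice of $x$, a term on the left is odd exactly when its edge is marked. So $f$ has an odd number of marked edges if and only if $x$ is inside $\partial f$.

By (F2), the open face $f$ is the inside of $\partial f$ if it is bounded, and the outside of $\partial f$ if it is the outer face. Being a vertex, $x$ is not in $f$. Hence $x$ is inside $\partial f$ if and only if $f$ is the outer face.

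It follows that exactly one face has an odd number of marked edges. But the sum of these numbers over all faces is even, since every edge lies on two faces. This is a contradiction.
\end{proof}

\section{Obtaining the 1-neighborhood separator}\label{sec:separator}

It remains to trace the paths of $G$ through their regions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ has at most two vertices, then $N[s]=V$ and we are done. Otherwise take $H$ and the regions from Lemma~\ref{lem:regions}. Place the weight of each $v\in V$ on one vertex of $R_v$, adding up weights that land on the same vertex. Fix a vertex $o$ of $R_s$.

For every vertex $p$ of $H$, choose $u_p\in V$ with $p\in R_{u_p}$. Consecutive vertices of $\Pi[u_p]$ have intersecting regions, so the regions along this path form a connected subgraph of $H$ containing $o$ and $p$. Let $\gamma_p$ be a path from $o$ to $p$ in this subgraph. Apply Lemma~\ref{lem:parity} to this path system to get an edge $pq$, and put $u=u_p$ and $v=u_q$.

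Let $K$ be a component of $G-N[\,\Pi[u]\cup\Pi[v]\,]$. Then $R_K=\bigcup_{x\in K}R_x$ is a connected subgraph of $H$. No vertex of $K$ is on or adjacent to $\Pi[u]\cup\Pi[v]$, so $R_K$ shares no vertex with $\gamma_p\cup\gamma_q$. These two paths contain every vertex of the closed walk $C_{pq}$. Since $H$ is a plane graph, $R_K$ and $C_{pq}$ are therefore disjoint as point sets. By (F1), $R_K$ lies on one side of $C_{pq}$. All the weight of $K$ was placed on $R_K$, so it is at most $2W/3$.
\end{proof}

\paragraph{Remarks on string graphs.}
The argument uses only that $G$ is the intersection graph of connected subgraphs of a plane graph. Given any such representation, discard the vertices that lie in no region, add pendant vertices to a region if fewer than three vertices remain, and triangulate. This gives the conclusion of Lemma~\ref{lem:regions}. It is an elementary fact that every string graph has such a representation~\cite[Lemma~1.4]{Lee17}. Hence Theorem~\ref{thm:main} holds for all connected string graphs, and in particular for disks of arbitrary radii.

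\paragraph{Remarks on running time.}
Harb, Huang and Zheng note that their separator can be built in roughly quadratic time, and ask for a faster construction. Here the Delaunay triangulation is useful, because it has only $O(n)$ edges. For this remark only, assume unit weights and $n\ge3$ points in general position.

Let $\Pi$ be given by a breadth-first search tree, which can be computed in $O(n\log n)$ time~\cite{CJ15}, and let $\gamma_u$ be the straight-line drawing of $\Pi[u]$. Let $H$ be the Delaunay triangulation of $V$, with its outer face triangulated by a fan of edges drawn outside the convex hull with $O(1)$ bends each. Lemma~\ref{lem:parity} applies, since it does not require the chains to run in $H$.

Suppose that $xy\in E$ crosses a segment $ab$ that is an edge of $G$ or a Delaunay edge. Then one of $x,y$ is adjacent to one of $a,b$, as observed in~\cite{YXD12,HHZ24}. Indeed, if $ab\in E$, the crossing point is within distance $1/2$ of an endpoint of each segment. If $ab$ is a Delaunay edge, the empty circle through $a$ and $b$ forces the angles at $x$ and $y$ of the quadrilateral $axby$ to sum to at most $\pi$. So one of the other two angles, say the one at $a$, is at least $\pi/2$, and $|a-x|\le|x-y|\le1$. Consequently, for every edge $uv$ of $H$, the drawing of each component of $G-N[\,\Pi[u]\cup\Pi[v]\,]$ avoids $C_{uv}$. It thus suffices to find the edge promised by Lemma~\ref{lem:parity}.

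Fix a vertex $x$ and a ray $\rho$ from $x$ that avoids all other vertices and bends. One pass down the tree determines, for every $u$, whether $x$ lies on $\gamma_u$ and, if not, the parity of $\cross_\rho(\gamma_u)$. This locates $x$ with respect to all the chains $C_{uv}$ in $O(n)$ time. Doing so for every $x$ finds the separator in $O(n^2)$ time.

For $0<\eps<1/3$, we may instead do so only for $O(\eps^{-2}\log n)$ independent uniformly random vertices, and apply Lemma~\ref{lem:parity} with the sample multiplicities as weights. By Hoeffding's inequality and a union bound, with probability at least $1-1/n$ the sample estimates the fraction of vertices in each of the $O(n)$ sides to within $\eps$. In that case the separator found leaves components of size at most $(2/3+\eps)n$, and the running time is $O(\eps^{-2}n\log n)$. We do not know whether balance exactly $2/3$ can be reached in near-linear time.

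\end{document}
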